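\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmS}{Theorem~S}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\T{{\bf T}}
\def\one{{\bf 1}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\NN{{\mathcal N}}
\def\epsilon{\varepsilon}
\def\kappa{\varkappa}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\re{\operatorname{Re}}

\title{On orbits of truncated convolution operators\\ in finite dimensional quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every projective orbit of an $n$-tuple of operators commuting with the Volterra operator on $L^p[0,1]$, $1\leq p<\infty$, is shown to be nowhere dense already in some quotient of dimension $n+1$ for real scalars and $\lfloor (n+3)/2\rfloor$ for complex scalars. Both numbers are optimal for every $n$, even among truncated convolution operators. The optimal dimension is found for orbits of finite dimensional subspaces as well. We also obtain a truncated convolution operator for which every non-zero vector is irregular.
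\end{abstract}

\section{Introduction}

In what follows the scalar field $\K$ is $\R$ or $\C$, and $\kappa=\dim_\R\K$. We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $\R_+=[0,\infty)$. A {\it quotient map} from a Banach space $X$ to $\K^N$ means a continuous linear surjection. Given commuting bounded operators $\T=(T_1,\dots,T_n)$ on $X$ and a linear subspace $E$ of $X$, the {\it orbit} of $E$ is
$$
O(\T,E)=\{T_1^{k_1}\cdots T_n^{k_n}f:k_j\in\Z_+,\ f\in E\}.
$$
Orbits of one-dimensional subspaces are called {\it projective orbits}, and $\T$ is {\it (weakly) supercyclic} if one of them is (weakly) dense. The study of dense orbits of tuples and of finite dimensional subspaces goes back to Feldman \cite{f1,f2}. So does the following gradation of weak density \cite{f3}. A set is {\it $N$-weakly dense} if its image under each quotient map to $\K^N$ is dense. Accordingly, $\T$ is {\it $N$-weakly supercyclic} if it has an $N$-weakly dense projective orbit. A set is weakly dense exactly when it is $N$-weakly dense for all $N$.

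A finite $\K$-valued Borel measure $\mu$ on $[0,1)$ defines on each $L^p[0,1]$ the {\it truncated convolution operator} $C_\mu f=(\mu*f)|_{[0,1]}$. These operators form a commutative algebra $\A$. We write $C_u$ for $C_\mu$ when $\mu$ has density $u\in L^1[0,1]$. The constant density $\one$ gives the Volterra operator $Vf(x)=\int_0^xf(t)\,dt$. Let $\CC_p$ be the commutant of $V$ on $L^p[0,1]$. It is a commutative algebra, which equals $\A$ for $p=1$ and is strictly larger for $1<p<\infty$, see \cite{s1,s2}.

The operator $V$ is neither supercyclic (Gallardo and Montes \cite{gm}) nor weakly supercyclic (Montes and Shkarin \cite{ms}). Shkarin \cite{s1} extended the latter fact to each single member of $\CC_p$. He then proved \cite[Theorem~1.1]{s2} that projective orbits of tuples from $\A$ are weakly nowhere dense in $L^1[0,1]$, and asked \cite[Question~5.3]{s2} whether $\CC_p$ contains a weakly supercyclic tuple. These results do not say how many functionals it takes to detect the lack of density. We find this number exactly, for the whole commutant and for orbits of subspaces. For $n,m\in\N$, let
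$$
N(n,m)=m+1+\Bigl\lfloor\frac{n-1}{\kappa}\Bigr\rfloor .
$$

\begin{theorem}\label{upper}
Let $1\leq p<\infty$ and $n,m\in\N$. Let $\T$ be an $n$-tuple from $\CC_p$ or, more generally, a finite tuple from $\CC_p$ with at most $n$ members that are not quasinilpotent. Then for each $m$-dimensional subspace $E$ of $L^p[0,1]$ there is a quotient map $\Phi:L^p[0,1]\to\K^{N(n,m)}$ such that the closure of $\Phi(O(\T,E))$ has Lebesgue measure zero.
\end{theorem}

The dimension cannot be lowered for any $n$, $m$ or $p$.

\begin{theorem}\label{lower}
For all $n,m\in\N$ there are an $n$-tuple $\T$ from $\A$ and an $m$-dimensional subspace $E$ of $C[0,1]$ with the following property. For every $p\in[1,\infty)$ and every quotient map $\Phi:L^p[0,1]\to\K^N$ with $N<N(n,m)$, the closure of $\Phi(O(\T,E))$ has non-empty interior. If $\K=\C$, this closure is the whole of $\C^N$.
\end{theorem}

Quotient maps to $\K^N$ are continuous and open for the weak topology. Hence Theorem~\ref{upper} contains \cite[Theorem~1.1]{s2} and gives a negative answer to the question quoted above.

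\begin{corollary}
Orbits of finite dimensional subspaces under tuples from $\CC_p$ are weakly nowhere dense. A tuple of quasinilpotent members of $\CC_p$, whatever its length, is not even $2$-weakly supercyclic.
\end{corollary}

Taking $m=1$ in both theorems, we get the exact thresholds.

\begin{corollary}\label{iff}
Let $1\leq p<\infty$ and $n,N\in\N$. If $\K=\C$, then $\CC_p$ contains an $N$-weakly supercyclic $n$-tuple if and only if $n\geq 2N-1$. If $\K=\R$, then $\CC_p$ contains an $n$-tuple with a projective orbit whose image under each quotient map to $\R^N$ is somewhere dense if and only if $n\geq N$. The same holds with $\A$ in place of $\CC_p$.
\end{corollary}

We also strengthen the second theorem of \cite{s2}. A vector $f$ is {\it irregular} for $T$ if $\liminf\|T^nf\|=0$ and $\limsup\|T^nf\|=\infty$. By \cite[Theorem~1.5]{s2}, some $T\in\A$ has an irregular vector in $C_0[0,1]=\{f\in C[0,1]:f(0)=0\}$. Question~5.2 of \cite{s2} asks whether all non-zero vectors of $L^2[0,1]$ can be irregular for some $T\in\A$. They can, and one operator serves for all $p$.

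\begin{theorem}\label{irr}
There are $T\in\A$ and sequences $n_k,m_k\to\infty$ such that $T^{n_k}\to0$ strongly on $C_0[0,1]$ and on every $L^p[0,1]$ with $1\leq p<\infty$, while $\|T^{m_k}f\|_1\to\infty$ for each non-zero $f\in L^1[0,1]$. Thus in each of these spaces all non-zero vectors are irregular for $T$.
\end{theorem}

To prove Theorem~\ref{upper} we split the normalized orbit into a sequence of pieces. A random choice gives $N(n,m)-1$ functionals whose joint size on the $j$th piece is at least a negative power of $j$. The main work is to find one more functional which decays faster than that power. Below, $C$ and $c$ denote positive constants whose values may change from one occurrence to the next.

\section{Obstacles to density in finite dimensional quotients}

The next lemma combines two known ideas. A functional that is small on the normalized orbit was used to rule out weak supercyclicity in \cite{s1}. The random linear map is of the kind used by Hunt and Kaloshin \cite{hk} in embedding theory.

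\begin{lemma}\label{obst}
Let $Y$ be an infinite dimensional Hilbert space over $\K$, $d\in\Z_+$, $m\in\N$, and let $K_1\subseteq K_2\subseteq\dots$ be sets of unit vectors in $Y$. Assume that
\begin{itemize}
\item[\rm(a)] there is $b>0$ such that for all $j\in\N$ and $\epsilon\in(0,1)$, the set $K_j$ lies within distance $\epsilon$ of a union of at most $bj^b\epsilon^{-d}$ subspaces of dimension at most $m$;
\item[\rm(b)] for each $Q\in\N$ there is a non-zero $\phi\in Y^*$ such that $|\phi(u)|\leq j^{-Q}$ for all $j\in\N$ and $u\in K_{j+1}\setminus K_j$.
\end{itemize}
Let $N=m+1+\lfloor d/\kappa\rfloor$ and $\Omega=\{\lambda u:\lambda\in\K,\ u\in\bigcup_jK_j\}$. Then there is a quotient map $\Phi:Y\to\K^N$ for which $\overline{\Phi(\Omega)}$ has measure zero.
\end{lemma}

\begin{proof}
Put $D=d+\kappa(m-1)$, so that $D+1\leq\kappa(N-1)$. The projective space of $\K^m$ is a compact manifold of real dimension $\kappa(m-1)$. Hence (a) yields sets $Y_{j,\epsilon}\subseteq K_j$ with at most $Cj^b\epsilon^{-D}$ elements such that each $u\in K_j$ is within $\epsilon$ of a unimodular multiple of a member of $Y_{j,\epsilon}$. Let $\xi_{j,y}$ be independent random vectors, uniformly distributed in the unit ball of $\K^{N-1}$, and let
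$$
\Psi x=\sum_{j=1}^\infty p_j\sum_{y\in Y_{j,1/2}}\langle x,y\rangle\,\xi_{j,y},\qquad p_j=cj^{-b-2},
$$
where $c$ is so small that always $\|\Psi\|\leq1$. For $u\in K_j$ there is $y\in Y_{j,1/2}$ with $|\langle u,y\rangle|\geq1/2$. Conditionally on all the random vectors other than $\xi_{j,y}$, the vector $\Psi u$ is uniformly distributed in a ball of radius at least $p_j/2$. So $|\Psi u|\leq2\epsilon$ with probability at most $(4\epsilon/p_j)^{D+1}$. Summing over $u\in Y_{j,\epsilon}$, we get
$$
{\mathbb P}\bigl(|\Psi u|<\epsilon\ \text{for some}\ u\in K_j\bigr)\leq Cj^q\epsilon
$$
with $q\in\N$ independent of $j$ and $\epsilon$. For $\epsilon=cj^{-q-2}$ with small $c$, these probabilities add up to less than $1$. We can therefore fix $\Psi$ such that $|\Psi u|\geq cj^{-q-2}$ for all $j$ and $u\in K_j$.

Take $\phi$ from (b) with $Q=q+3$. Choose an $N$-dimensional subspace of $Y^*$ containing $\phi$ and the coordinates of $\Psi$, and a basis of it beginning with $\phi$. Let $\Phi:Y\to\K^N$ be the quotient map with these coordinates. Then
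$$
|\Phi u|\geq cj^{-q-2}\ \ \text{on}\ K_j\quad\text{and}\quad|\phi(u)|\leq Cj^{-1}|\Phi u|\ \ \text{on}\ K_{j+1}\setminus K_j.
$$
Suppose that $\lambda_i\Phi u_i\to v$, where $u_i\in\bigcup_j K_j$ and the first coordinate of $v$ is non-zero. By the second inequality, all $u_i$ lie in one $K_j$. By the first, the $\lambda_i$ are bounded. Thus $\overline{\Phi(\Omega)}$ is covered by a hyperplane and the closures of the sets $\{\lambda\Phi u:|\lambda|\leq j,\ u\in K_j\}$, $j\in\N$. Each of these closures is covered by $O(\epsilon^{-D-\kappa})$ balls of radius $\epsilon$, and so has measure zero because $D+\kappa<\kappa N$.
\end{proof}

\section{Elementary properties of symbols}

Functions in this section are complex valued. The Laplace transform $\widehat g(s)=\int_0^\infty e^{-sx}g(x)\,dx$ identifies $L^2(\R_+)$ with the Hardy space $H^2$ of the half-plane $\re s>0$. Functions on $[0,a]$ are extended by zero. For $\tau\in H^\infty$ of this half-plane, define $S_\tau$ by $\widehat{S_\tau g}=\tau\widehat g$. The restriction of $S_\tau g$ to $[0,a]$ depends only on that of $g$. So $S_\tau$ acts on each $L^2[0,a]$, with norm at most $\|\tau\|_\infty$, and it is zero there if $\tau(s)=O(e^{-a\re s})$. We call $\tau$ {\it symmetric} if $\tau(\overline s)=\overline{\tau(s)}$. We need the following result of Sarason \cite{sar}.

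\begin{thmS}
Each bounded operator on the complex space $L^2[0,1]$ that commutes with $V$ equals $S_\tau$ for some $\tau\in H^\infty$.
\end{thmS}

\begin{lemma}\label{symb}
For each $T\in\CC_p$ there is $\tau\in H^\infty$, symmetric if $\K=\R$, such that $VTf=S_\tau Vf$ for all $f\in L^p[0,1]$. If $T$ is quasinilpotent, then so is $S_\tau$ on $L^2[0,1]$.
\end{lemma}

\begin{proof}
In the real case we complexify $T$ and at the end replace $\tau(s)$ by $\frac12(\tau(s)+\overline{\tau(\overline s)})$. The equality $(Tg)*h=g*(Th)$ holds on $[0,1]$ for $g=V^i\one$ and $h=V^j\one$, both sides being $V^{i+j+1}T\one$. By density it holds for all $g,h\in L^p[0,1]$. For bounded $g$ and $h$ both sides are continuous. Evaluating them at $1$, we get $\|Tg\|_{p'}\leq\|T\|\|g\|_{p'}$, where $\frac1p+\frac1{p'}=1$. By the Riesz--Thorin theorem, $\|Tg\|_2\leq\|T\|\|g\|_2$ for bounded $g$. Theorem~S now gives $\tau$ with $Tg=S_\tau g$ for bounded $g$, in particular for $g=Vf$. The same estimate applies to $T^k$, which agrees with $S_\tau^k$ on the range of $V$. Hence $\|S_\tau^k\|\leq\|T^k\|$ for all $k$.
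\end{proof}

Let $\Pi=\{s:\re s\geq0\}$, and let $\HH$ be the algebra of functions on $\Pi$ that extend to bounded holomorphic functions on some half-plane $\re s>-\delta$, $\delta>0$. Consider the ideal
$$
\NN=\{F\in\HH:F(s)=O(e^{-a\re s})\ \text{on $\Pi$ for some}\ a>0\}.
$$
By the Cauchy estimates, $\HH$ and $\NN$ are closed under differentiation.

For $\sigma>0$, a {\it $\sigma$-circle} is a circle $|s-\sigma|=r$ with $\sigma/4\leq r\leq\sigma/2$. On such a circle $\re s\geq\sigma/2$, and every $\sigma$-circle meets every $\frac32\sigma$-circle. We say that a property holds on {\it most} $\sigma$-circles if the exceptional radii form a set of measure at most $\sigma/10$. Any two such properties hold together on some $\sigma$-circle. Put $\mu_F(\sigma)=\max_{[\sigma,2\sigma]}|F|$. The first two parts of the next lemma are standard estimates (compare \cite[Chapter~I]{lev}).

\begin{lemma}\label{circ}
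There are absolute constants $0<\theta\leq1\leq\Lambda$ such that for all $\sigma,\epsilon>0$ and all $F\in\HH$ with $|F|\leq1$ on $\Pi$:
\begin{itemize}
\item[\rm(a)] if $\mu_F(\sigma)\leq e^{-\epsilon\sigma}$, then $|F(s)|\leq e^{-\theta\epsilon\re s}$ for $s\in\Pi$ with $|s|\leq\sigma/2$;
\item[\rm(b)] if $\mu_F(\sigma)\geq e^{-\epsilon\sigma}$, then $|F|\geq e^{-\Lambda\epsilon\sigma}$ on most $\sigma$-circles.
\end{itemize}
Moreover,
\begin{itemize}
\item[\rm(c)] if $\eta>0$ and ${\mathcal S}\subset\HH\setminus\NN$ is compact in the uniform norm on $\Pi$, then there is $\sigma_*$ such that $|F|\geq e^{-\eta\sigma}$ on most $\sigma$-circles whenever $\sigma\geq\sigma_*$ and $F\in{\mathcal S}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b) we rescale to $\sigma=1$. The harmonic measure of $[1,2]$ in the right half-plane slit along $[1,2]$ is positive and harmonic in the unit half-disk and vanishes on its diameter. Hence it is at least $\theta\re s$ for $|s|\leq1/2$, and (a) follows from the two constants theorem.

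For (b), take $s_0\in[1,2]$ with $|F(s_0)|\geq e^{-\epsilon}$. Let $s_1,\dots,s_\nu$ be the zeros of $F$ in the disk $|s-\frac32|\leq\frac54$, and let $B(s)=\prod\frac{s-s_k}{s+\overline{s_k}}$. Then $|F/B|\leq1$. At $s_0$ the factors of $B$ are bounded in modulus by an absolute constant less than $1$, whence $\nu\leq C\epsilon$. Harnack's inequality in the same disk gives $-\ln|F/B|\leq C\epsilon$ for $|s-1|\leq\frac12$. On the circle $|s-1|=r$ we have $-\ln|B|\leq\sum_k\ln\bigl(5/\bigl|r-|s_k-1|\bigr|\bigr)$. This sum is non-negative and its integral over $r\in[\frac14,\frac12]$ is at most $C\nu$. Chebyshev's inequality completes the proof of (b).

In (c) we may assume that $|F|\leq1$ for $F\in\mathcal S$. Let $\epsilon=\eta/\Lambda$. If (c) fails, then by (b) there are $\sigma_i\to\infty$ and $F_i\in{\mathcal S}$ with $\mu_{F_i}(\sigma_i)\leq e^{-\epsilon\sigma_i}$. By (a), a limit point of the $F_i$ belongs to $\NN$, which is impossible.
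\end{proof}

By (c), if $F_1,F_2\in\HH\setminus\NN$ and $\eta>0$, then for each large $\sigma$ we have $|F_1F_2|\geq e^{-2\eta\sigma}$ on some $\sigma$-circle. Hence $F_1F_2\notin\NN$. In other words $\NN$ is a prime ideal, which is a form of the Titchmarsh convolution theorem. Let $\F$ be the field of fractions of $\HH/\NN$. Differentiation turns $\F$ into a differential field.

\begin{lemma}\label{wr}
Let $F_1,\dots,F_r\in\HH$ be linearly independent over $\C$ modulo $\NN$, and let $W$ be their Wronskian. Then $W\notin\NN$, and for all $\lambda\in\C^r$ and $s\in\Pi$,
\begin{equation}\label{cramer}
|\lambda|\,|W(s)|\leq C\max_{0\leq j<r}\Bigl|\sum_i\lambda_iF_i^{(j)}(s)\Bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Inequality (\ref{cramer}) follows from Cramer's rule. In a differential field, the Wronskian vanishes exactly when the elements are linearly dependent over the subfield of constants \cite[Chapter~III]{kap}. So it suffices to show that the constants of $\F$ are the complex numbers.

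Let $u,v\in\HH$, $v\notin\NN$ and $u'v-uv'=O(e^{-a\re s})$. Put $\sigma_j=(3/2)^j$. For large $j$ choose a $\sigma_j$-circle $\Gamma_j$ on which $|v|\geq e^{-a\sigma_j/8}$. Then $|(u/v)'|\leq Ce^{-a\sigma_j/4}$ on $\Gamma_j$. Since consecutive circles meet, integration along them gives $\gamma\in\C$ such that $|u-\gamma v|\leq Ce^{-a\sigma_j/5}$ on $\Gamma_j$. Every $\sigma_j$-circle meets $\Gamma_{j+1}$, so the conclusion of Lemma~\ref{circ}(c) fails for $u-\gamma v$. Hence $u-\gamma v\in\NN$.
\end{proof}

Next comes a division estimate in the spirit of Ehrenpreis and Malgrange.

\begin{lemma}\label{div}
Let $\EE$ be an $m$-dimensional subspace of $\HH$ with a fixed norm, and let $W_\EE$ be the Wronskian of a basis of $\EE$. There is $C$ such that
$$
|W_\EE(s)^mG(s)|\leq C\max_{|\zeta-s|\leq1}|F(\zeta)G(\zeta)|
$$
whenever $F\in\EE$, $\|F\|=1$, $G\in\HH$ and $\re s\geq1$.
\end{lemma}

\begin{proof}
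We may assume that $\omega=|W_\EE(s)|>0$. By (\ref{cramer}), the Taylor polynomial $P$ of $F$ at $s$ of order $m-1$ has a coefficient of modulus at least $c\omega$. On non-zero polynomials $q$ of degree less than $m$, the quantity $\max_{1/2\leq r\leq1}\min_{|\zeta|=r}|q(\zeta)|$ is positive, continuous and homogeneous. Hence for each $\rho\in(0,\frac12]$ there is a circle about $s$ of radius at most $\rho$ on which $|P|\geq c\omega\rho^{m-1}$. On this circle $|F-P|\leq C\rho^m$. Taking for $\rho$ a small constant multiple of $\omega$, we get $|F|\geq c\omega^m$ on the circle. Now apply the maximum principle to $G$.
\end{proof}

The following lemma and its proof are adapted from \cite[Lemma~3.6]{s2}, where measures are treated.

\begin{lemma}\label{pos}
Let $\tau_1,\dots,\tau_k\in\HH\setminus\NN$ and $c_1,\dots,c_k>0$ be such that $\sum c_j\tau_j'/\tau_j=0$ in $\F$. Then each $|\tau_j|$ is bounded away from zero on some half-plane $\re s\geq\sigma$.
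\end{lemma}

\begin{proof}
We may assume that all $c_j\geq2$. The function $\psi=\prod|\tau_j|^{c_j}$ is then continuously differentiable, and $|\nabla\psi|=\psi\,|\sum c_j\tau_j'/\tau_j|=O(e^{-a\re s})$ for some $a>0$. So $\psi$ has a limit $\gamma$ along each horizontal ray, the limit is the same for all rays, and $\psi(s)=\gamma+O(e^{-a\re s})$. If $\gamma$ were $0$, a power of $\prod\tau_j$ would lie in the prime ideal $\NN$. Thus $\gamma>0$, and the claim follows because the $\tau_j$ are bounded.
\end{proof}

\subsection{Main lemma}

Let $d,l\in\Z_+$ and $\rho_1,\dots,\rho_l\in\HH\setminus\NN$. Let $B_1,\dots,B_d$ be holomorphic with bounded real parts on a half-plane $\re s>-\delta$, $\delta>0$. Then $|B_i'(s)|\leq C/(\delta+\re s)$. It follows that $B_i'\in\HH$ and, by integration, that
\begin{equation}\label{log}
|B_i(s)|\leq C\ln(2+|s|)\quad\text{on}\ \Pi.
\end{equation}
Put $b=\rho_1\cdots\rho_l$. For $z=(t,k)\in\R^d\times\R^l$, let $|z|$ be the $\ell^1$-norm of $z$ and let
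$$
\alpha_z=b\Bigl(\sum_it_iB_i'+\sum_jk_j\frac{\rho_j'}{\rho_j}\Bigr)\in\HH.
$$
We assume that
\begin{equation}\label{adm}
\alpha_z\notin\NN\quad\text{for every non-zero}\ z\in\R^d\times\R_+^l.
\end{equation}
For $z=(t,k)\in Z=\R^d\times\Z_+^l$, write
$$
\tau^z=e^{t_1B_1+\dots+t_dB_d}\rho_1^{k_1}\cdots\rho_l^{k_l}\in\HH\setminus\NN.
$$
Finally, let $\EE\neq\{0\}$ be a finite dimensional complex subspace of $\HH$ with a fixed norm, such that
\begin{equation}\label{EE}
\EE\cap\NN=\{0\}\quad\text{and}\quad(1+s)F(s)\in H^2\ \ \text{for}\ F\in\EE.
\end{equation}
For $z\in Z$ and $F\in\EE$, let $h_{z,F}\in L^2[0,1]$ be the restriction to $[0,1]$ of the function with Laplace transform $\tau^zF$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\widehat{h_{z,F}}-\tau^zF=O(e^{-\re s})\quad\text{on}\ \Pi,
\end{equation}
with a constant depending on $z$ and $F$. In particular $h_{z,F}\neq0$ if $F\neq0$. For $\|F\|=1$ we define
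$$
w(z,F)=\max\Bigl\{1,\ |z|,\ \sqrt{\ln^+(1/\|h_{z,F}\|_2)}\Bigr\}.
$$

\begin{lemma}\label{main}
Under the above assumptions the following estimates hold, with constants independent of $z\in Z$ and of the unit vector $F\in\EE$.
\begin{itemize}
\item[\rm(a)] If $t\in\R^d$ and $|t|\leq1$, then $\|h_{z+(t,0),F}-h_{z,F}\|_2\leq C|t|\,w(z,F)^2\|h_{z,F}\|_2$.
\item[\rm(b)] For each $Q\in\N$ there is a non-zero $\phi\in L^2[0,1]^*$, independent of $z$ and $F$, such that $|\phi(h_{z,F})|\leq Cw(z,F)^{-Q}\|h_{z,F}\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
We abbreviate $h=h_{z,F}$, $w=w(z,F)$ and $G=\tau^zF$.

(a) Let $\psi=e^{t_1B_1+\dots+t_dB_d}-1$. Since the $\re B_i$ are bounded, (\ref{log}) gives $|\psi(s)|\leq C|t|\ln(2+|s|)$. Hence $|\psi(s)/(s+R)|\leq C|t|R^{-1}\ln R$ on $\Pi$ for $R\geq2$. From the identity
$$
\psi G=\frac{R\psi}{s+R}\,G+\frac{\psi}{s+R}\,sG
$$
and the bound $\|S_\tau\|\leq\|\tau\|_\infty$ on $L^2[0,1]$ we obtain
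$$
\|h_{z+(t,0),F}-h\|_2\leq C|t|\ln R\,\bigl(\|h\|_2+R^{-1}\|sG\|_{H^2}\bigr).
$$
Here $\|sG\|_{H^2}\leq Ce^{C|z|}$ and $\|h\|_2\geq e^{-w^2}$. It remains to take $\ln R$ equal to a large constant multiple of $w^2$.

(b) Put $H=\widehat h/\|h\|_2$ and $\beta=bF$. Note that $|H^{(j)}|\leq1$ on $\Pi$ for all $j\in\Z_+$.

\medskip
{\bf Step 1: approximate differential equations for $H$.} Let $P_j=\beta^jG^{(j)}/G$. Then
$$
P_0=1,\qquad P_1=\alpha_zF+bF',\qquad P_{j+1}=\beta P_j'-j\beta'P_j+P_1P_j.
$$
So $P_j\in\HH$ and $|P_j|\leq C_j(1+|z|)^j$ on $\Pi$. By (\ref{tail}) and the Cauchy estimates, the function $e^s(\beta^jH^{(j)}-P_jH)$ is bounded on $\Pi$. By the Phragm\'en--Lindel\"of principle it is bounded by its supremum on the imaginary axis. Therefore
\begin{equation}\label{ode}
|\beta^jH^{(j)}-P_jH|\leq C_j(1+|z|)^je^{-\re s}\quad\text{on}\ \Pi,
\end{equation}
where $C_j$ depends neither on $z$ nor on $F$. The case $j=1$ is the counterpart of the commutator identity on which \cite{s1,s2} are based.

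\medskip
{\bf Step 2: a gain of any power of $|z|$.} Assume in this step that $d+l>0$ and $|z|\geq1$. Let $e_1,\dots,e_r\in\HH$ be a basis modulo $\NN$ of the complex span of all the functions $\alpha_z$, and let $W$ be its Wronskian. Write $\alpha_z=\sum\lambda_i(z)e_i+\nu_z$, where $\lambda(z)\in\C^r$ and $\nu_z\in\NN$ depend linearly on $z$. By (\ref{adm}) and compactness, $|\lambda(z)|\geq c|z|$ for $z\in Z$. Also there is $a>0$ such that $|\nu_z^{(j)}|\leq C|z|e^{-a\re s}$ for $j<r$. Thus (\ref{cramer}) yields
\begin{equation}\label{w1}
|z|\,|W|\leq C\max_{j<r}|\alpha_z^{(j)}|+C\quad\text{for}\ \re s\geq a^{-1}\ln|z|.
\end{equation}
Let $P=\max_{0\leq j\leq r}|P_j|\geq1$. The function $(G'/G)^{(j-1)}$ is a fixed linear combination of products $\prod_\nu(G^{(i_\nu)}/G)$ with $i_\nu\geq1$ and $\sum i_\nu=j$. Hence $|\beta^j(G'/G)^{(j-1)}|\leq CP^j$ for $1\leq j\leq r$. Similarly $|\beta^j(F'/F)^{(j-1)}|\leq C$. Since $\alpha_z=b(G'/G-F'/F)$, the Leibniz rule gives $|\beta^r\alpha_z^{(j)}|\leq CP^r$ for $j<r$.

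So on the half-plane in (\ref{w1}) we have $|z||\beta^rW|\leq CP^r$. As $W$ is bounded, this implies $|\beta W|\leq C|z|^{-1/r}P$. Multiplying by $|H|$ and using (\ref{ode}), we get
\begin{equation}\label{w2}
|FbWH|\leq C|z|^{-1/r}\max_{j\leq r}|H^{(j)}|+C|z|^re^{-\re s}\quad\text{for}\ \re s\geq a^{-1}\ln|z|.
\end{equation}

We iterate this estimate. Let $u_0=1$ and $u_{q+1}=W_\EE^{\dim\EE}\,bWu_q^{r+1}$. These functions do not depend on $z$ or $F$, and they lie in $\HH\setminus\NN$ by Lemma~\ref{wr}. We claim that for $q\in\Z_+$ and $\sigma\geq a^{-1}\ln|z|$,
\begin{equation}\label{w3}
|u_qH|\leq C_q\eta_q\ \ \text{for}\ \re s\geq\sigma+2q,\quad\text{where}\ \eta_q=|z|^{-q/r}+|z|^re^{-\sigma}.
\end{equation}
This is clear for $q=0$. Assume it for some $q$. For $j\leq r$, the function $u_q^{r+1}H^{(j)}$ is a combination of the derivatives $(u_qH)^{(i)}$, $i\leq j$, with fixed coefficients from $\HH$. By the Cauchy estimates, $|u_q^{r+1}H^{(j)}|\leq C\eta_q$ for $\re s\geq\sigma+2q+1$. On this half-plane (\ref{w2}) gives $|FbWu_q^{r+1}H|\leq C\eta_{q+1}$. Lemma~\ref{div} now yields (\ref{w3}) for $q+1$.

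Fix an integer $A\geq\max\{a^{-1},2(Q+r)\}$ and put $q=rA$, $u=u_q$. With $\sigma=A\ln|z|$, estimate (\ref{w3}) becomes
\begin{equation}\label{w4}
|uH|\leq C|z|^{r-A}\quad\text{for}\ \re s\geq A\ln|z|+2q.
\end{equation}

\medskip
{\bf Step 3: the functional.} Take $u$ from Step~2, or $u=1$ if $d+l=0$. With the constants of Lemma~\ref{circ}, let $\epsilon=1/(8\Lambda)$ and $x_0=\theta\epsilon\leq1/8$. Let $v\in L^2(\R_+)$ have Laplace transform $u(s)(1+s)^{-Q-1}$. For $g\in L^2[0,1]$ put
\begin{equation}\label{phi}
\phi(g)=\int_0^{x_0}v(x_0-x)g(x)\,dx=\frac1{2\pi i}\int_{\re s=\xi}\frac{u(s)\widehat g(s)e^{x_0s}}{(1+s)^{Q+1}}\,ds,
\end{equation}
where $\xi\geq0$ is arbitrary. Since $\widehat v\notin\NN$, the function $v$ does not vanish almost everywhere on $[0,x_0]$. Thus $\phi\neq0$.

It suffices to prove the estimate in (b) when $w$ exceeds a large constant. If $w=|z|$, we take $\xi=A\ln|z|+2q$ in (\ref{phi}). Then (\ref{w4}) gives
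$$
|\phi(h)|\leq C|z|^{r-A+x_0A}\|h\|_2\leq C|z|^{-Q}\|h\|_2 .
$$

\medskip
{\bf Step 4: the remaining case.} Now $w$ is large, $|z|\leq w$ and $\|h\|_2=e^{-w^2}$. We claim that
\begin{equation}\label{small}
\mu_H(\sigma)\leq e^{-\epsilon\sigma}\quad\text{for some}\ \sigma\geq w.
\end{equation}
Suppose not, and let $\sigma_j=(3/2)^jw$ for $j\in\Z_+$. The functions $\beta=bF$ with $\|F\|=1$ form a compact subset of $\HH\setminus\NN$. By Lemma~\ref{circ}(b) and (c), there are $\sigma_j$-circles $\Gamma_j$ on which both $|H|$ and $|\beta|$ are at least $e^{-\sigma_j/8}$. In particular $G$ has no zeros on them. The first order case of (\ref{ode}) gives
$$
\Bigl|\frac{H'}{H}-\frac{G'}{G}\Bigr|\leq Cwe^{-\sigma_j/4}\quad\text{on}\ \Gamma_j.
$$
Consecutive circles meet, so the oscillation of $\ln|G/H|$ on $\bigcup_j\Gamma_j$ is at most $Cw\sum_j\sigma_je^{-\sigma_j/4}$. This is less than $1$ for large $w$. By (\ref{tail}), the values of $G/H$ on $\Gamma_j$ tend to $\|h\|_2$ as $j\to\infty$. Since $|H|\leq1$, it follows that $\ln|G|\leq1-w^2$ on $\Gamma_0$.

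On the other hand, the factors $F,\rho_1,\dots,\rho_l$ of $\beta$ are bounded, so on $\Gamma_0$ each has modulus at least $c|\beta|\geq ce^{-w/8}$. As the $\re B_i$ are bounded and $|z|\leq w$, we get $\ln|G|\geq-(w+1)(w/8+C)$ on $\Gamma_0$. For large $w$ the two bounds are incompatible. This proves (\ref{small}).

By (\ref{small}) and Lemma~\ref{circ}(a), $|H(s)e^{x_0s}|\leq1$ for $s\in\Pi$ with $|s|\leq\sigma/2$. The same bound holds on the imaginary axis. In (\ref{phi}) take $\xi=0$ and replace the segment $[-i\sigma/2,i\sigma/2]$ by the half-circle $|s|=\sigma/2$ in $\Pi$. We obtain $|\phi(h)|\leq C\sigma^{-Q}\|h\|_2\leq Cw^{-Q}\|h\|_2$.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

We first bring the orbit to the form treated in Lemma~\ref{main}. Let $\T=(T_1,\dots,T_k)$, let $\tau_j^0$ be the symbols given by Lemma~\ref{symb}, and put $\tau_j(s)=\tau_j^0(s+\sigma)$ with $\sigma\geq1$ to be fixed shortly. Then $\tau_j\in\HH$ and $S_{\tau_j}=e^{-\sigma x}S_{\tau_j^0}e^{\sigma x}$.

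Let $J_0=\{j:\tau_j\notin\NN\}$ and $\ell_j=\tau_j'/\tau_j\in\F$ for $j\in J_0$. A {\it relation} is a vector $(c_j)\in\R^{J_0}$ with $\sum c_j\ell_j=0$. Neither $J_0$ nor the space of relations depends on $\sigma$. Let $J$ be the union of the supports of all relations with non-negative entries. Adding finitely many of them, we get a non-negative relation $c^*$ whose support is exactly $J$. By Lemma~\ref{pos}, we can fix $\sigma$ so large that $1/\tau_j\in\HH$ for $j\in J$. For these $j$ the operator $S_{\tau_j^0}$ is invertible on $L^2[0,1]$, so $T_j$ is not quasinilpotent by Lemma~\ref{symb}. Hence $J$ has at most $n$ elements.

For $j\in J$ write $\tau_j=\pm e^{A_j}$, where $A_j$ is holomorphic with bounded real part on a half-plane $\re s>-\delta$, and is symmetric if $\K=\R$. Then $\ell_j=A_j'$. Among the $A_j$ choose $B_1,\dots,B_d$ whose derivatives form a basis of the real span of $\{\ell_j:j\in J\}$ in $\F$. If $J$ is empty, then $d=0$. Otherwise $c^*$ shows that the $\ell_j$ with $j\in J$ are linearly dependent. In either case
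$$
d\leq n-1.
$$
Let $\rho_1,\dots,\rho_l$ be the $\tau_j$ with $j\in J_0\setminus J$. Then (\ref{adm}) holds. Indeed, a vector $z\in\R^d\times\R_+^l$ with $\alpha_z\in\NN$ defines a relation, which becomes non-negative after a large multiple of $c^*$ is added. By the definition of $J$, the last $l$ coordinates of $z$ vanish. By the choice of the $B_i$, so do the first $d$.

A primitive of a function $\nu\in\NN$ differs by a constant from $-\int_0^\infty\nu(s+x)\,dx$, which belongs to $\NN$. Thus each $A_j$ with $j\in J$ is the sum of a real linear combination of the $B_i$, a constant from $\K$ and an element of $\NN$. Consequently
\begin{equation}\label{nf}
\tau_j=\gamma_j\exp\Bigl(\sum_it_{ji}B_i\Bigr)+\nu_j\quad\text{for}\ j\in J,\qquad\gamma_j\in\K,\ \ t_{ji}\in\R,\ \ \nu_j\in\NN.
\end{equation}

For $f\in L^p[0,1]$ let $F_f(s)=(1+s)^{-1}\widehat{Vf}(s+\sigma)$. Then $F_f\in\HH$ and $(1+s)F_f\in H^2$. Split the $\K$-linear space $\EE_0=\{F_f:f\in E\}$ as $\EE_1\oplus(\EE_0\cap\NN)$, and let $\EE$ be the complex span of $\EE_1$. Then (\ref{EE}) holds. In the real case this uses the symmetry of the $F_f$ and the invariance of $\NN$ under $F(s)\mapsto\overline{F(\overline s)}$.

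Choose $a\in(0,1]$ such that all $\nu_j$, all $\tau_j$ with $j\notin J_0$ and all members of $\EE_0\cap\NN$ are $O(e^{-a\re s})$. Define $\pi:L^p[0,1]\to L^2[0,a]$ by letting $\pi f$ be the restriction to $[0,a]$ of the function with Laplace transform $F_f$. Explicitly, $\pi f=e^{-x}V(e^{(1-\sigma)x}Vf)$. The map $\pi$ is bounded, has dense range, and satisfies $\pi T_j=S_{\tau_j}\pi$. On $L^2[0,a]$ we have $S_{\tau_j}=0$ for $j\notin J_0$ and $S_{\nu_j}=0$ for $j\in J$. Also, a function whose transform lies in $\EE_0\cap\NN$ vanishes on $[0,a]$. By (\ref{nf}), each element of $\pi(O(\T,E))$ is therefore the restriction to $[0,a]$ of a function with transform $\tau^zF$, where $z\in Z$ and $F\in\EE_1$.

Stretching $[0,a]$ to $[0,1]$ replaces $s$ by $s/a$ in all these functions, which preserves the hypotheses of Lemma~\ref{main}. So we may assume that $\pi$ maps $L^p[0,1]$ densely into the space $Y=L^2[0,1]$ over $\K$ and that
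$$
\pi(O(\T,E))\subseteq\Omega=\{h_{z,F}:z\in Z,\ F\in\EE_1\}\subseteq Y.
$$
It suffices to find a quotient map $\Phi:Y\to\K^{N(n,m)}$ such that $\overline{\Phi(\Omega)}$ has measure zero. Indeed, $\Phi\pi$ then has dense range, so it is a quotient map with the required property. If $\EE_1=\{0\}$, any $\Phi$ will do. Otherwise let
$$
K_j=\bigl\{h_{z,F}/\|h_{z,F}\|_2:z\in Z,\ F\in\EE_1,\ \|F\|=1,\ w(z,F)\leq j\bigr\}.
$$
We check the conditions of Lemma~\ref{obst}.

Given $j$ and $\epsilon$, round the first $d$ coordinates of each $z\in Z$ with $|z|\leq j$ to a grid of mesh $c\epsilon j^{-2}$. This produces at most $Cj^{l+3d}\epsilon^{-d}$ points $z'$. For small $c$, Lemma~\ref{main}(a) shows that $K_j$ lies within $\epsilon$ of the union of the corresponding subspaces $\{h_{z',F}:F\in\EE_1\}$, whose dimensions are at most $m$. Since $d\leq n-1$, condition (a) holds with $n-1$ in place of $d$.

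Every element of $K_{j+1}\setminus K_j$ comes from a pair with $w(z,F)>j$. Hence a small multiple of the functional from Lemma~\ref{main}(b) satisfies condition (b). If $\K=\R$, we take its real or imaginary part, whichever is non-zero on $Y$.

Lemma~\ref{obst} now provides the required $\Phi$, the dimension being $m+1+\lfloor(n-1)/\kappa\rfloor=N(n,m)$. \qed

\section{Proof of Theorem~\ref{lower}}

Let $d=\lfloor(n-1)/\kappa\rfloor$ and $D=m+d=N(n,m)-1$. A quotient map of lower dimension factors through one of dimension $D$, and a quotient map on $L^p[0,1]$ restricts to a quotient map on $C[0,1]$. So we need only consider quotient maps $\Phi:C[0,1]\to\K^D$. It is also enough to find $E$ of dimension at most $m$, since $E$ can be enlarged.

For $u\in L^1[0,1]$, the operator $U=C_u$ acts on $C[0,1]$ with norm at most $\|u\|_1$. For $\tau\in\K$ put
$$
\Delta(\Phi,u,\tau)=\det\bigl[\Phi(e^{\tau U}\one),\Phi(Ue^{\tau U}\one),\dots,\Phi(U^{D-1}e^{\tau U}\one)\bigr].
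$$

\begin{lemma}\label{nondeg}
If $u$ is a polynomial with $u(0)\neq0$ and $\Phi$ is a quotient map, then $\Delta(\Phi,u,\cdot)$ is not identically zero.
\end{lemma}

\begin{proof}
We have $U=q(V)$ for a polynomial $q$ with $q(0)=0$ and $q'(0)\neq0$. Since $V$ is quasinilpotent, inverting $q$ near $0$ represents $V$ as a norm convergent power series in $U$. So the vectors $U^j\one$ span a dense subspace of $C[0,1]$. Hence the coordinates of $\tau\mapsto\Phi(e^{\tau U}\one)$ are linearly independent analytic functions. Their Wronskian is $\Delta(\Phi,u,\cdot)$.
\end{proof}

If $d=0$, take $T_1=\dots=T_n=e^V$ and let $E$ be spanned by $\one,\dots,V^{m-1}\one$. Since $V$ is quasinilpotent, $\Delta(\Phi,\one,\cdot)$ extends to a non-zero entire function of exponential type zero. By Jensen's formula it does not vanish on all of $\Z_+$. Thus $\Phi(T_1^kE)=\K^m$ for some $k$, and we are done.

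Let now $d\geq1$. For $\lambda\in\K^m$ and $t\in\K^d$ put
$$
\Xi_u(\lambda,t)=(\lambda_1I+\lambda_2U+\dots+\lambda_mU^{m-1})\exp(t_1U+\dots+t_dU^d)\one.
$$
As $n\geq\kappa d+1$, Kronecker's theorem provides $v_1,\dots,v_n\in\K^d$ generating a dense additive semigroup. As in the finite dimensional constructions of \cite{s3}, we exponentiate them. Let $T_j=\exp(\sum_iv_{j,i}U^i)\in\A$, and let $E$ be spanned by $\one,\dots,U^{m-1}\one$. The closure of $O(\T,E)$ in $C[0,1]$ then contains the range of $\Xi_u$. The Jacobian of $\Phi\circ\Xi_u:\K^D\to\K^D$ at $\lambda=(0,\dots,0,1)$, $t=(\tau,0,\dots,0)$ equals $\Delta(\Phi,u,\tau)$. So for $u=\one$ and every $\Phi$, the range of $\Phi\circ\Xi_u$ has non-empty interior by Lemma~\ref{nondeg}. This settles the real case.

Let $\K=\C$. We must find $u$ such that $\Phi\circ\Xi_u$ has dense range for every quotient map $\Phi$. We combine the Baire theorem with the $\sigma$-compactness of the set of quotient maps, a device used in \cite{s4}. This set is the union of countably many sets
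$$
\KK=\{\Phi:\|\Phi\|\leq k,\ |\det[\Phi g_1,\dots,\Phi g_D]|\geq1/k\},
$$
where $k\in\N$ and the $g_i$ come from a countable dense subset of $C[0,1]$. Each $\KK$ is compact for pointwise convergence, and $(\Phi,g)\mapsto\Phi g$ is continuous on $\KK\times C[0,1]$. For such a $\KK$ and an open ball $B\subset\C^D$, let
$$
{\mathcal G}(\KK,B)=\{u\in L^1[0,1]:\text{the range of $\Phi\circ\Xi_u$ meets $B$ for every $\Phi\in\KK$}\}.
$$
By compactness of $\KK$, this set is open.

To see that it is dense, take a polynomial $u_0$ with $u_0(0)\neq0$. Such polynomials are dense in $L^1[0,1]$. By Lemma~\ref{nondeg} and compactness, for all $u$ close enough to $u_0$ and all $\Phi\in\KK$ we have $\Delta(\Phi,u,\cdot)\not\equiv0$. Arbitrarily close to $u_0$ there are functions $u$ vanishing near $0$. For them $U$ is nilpotent, so $\Phi\circ\Xi_u$ is a polynomial map of $\C^D$ whose Jacobian is not identically zero. The range of such a map contains the complement of a proper algebraic subset, and hence meets $B$. Thus these $u$ belong to ${\mathcal G}(\KK,B)$.

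By the Baire theorem, some $u$ lies in ${\mathcal G}(\KK,B)$ for all $\KK$ and all $B$ from a countable base. This $u$ has the required property. \qed

\section{Proof of Theorem~\ref{irr}}

In this section $\A$ carries the total variation norm $\|C_\mu\|=\|\mu\|$. It is a Banach algebra norm, and it dominates the operator norm on $C_0[0,1]$ and on each $L^p[0,1]$. As in \cite{s2}, we use the Baire theorem. The difference is that our estimates concern the operators and not individual orbits. Let $V^{1/2}\in\A$ be the operator with kernel $(\pi x)^{-1/2}$, whose Laplace transform on $\R_+$ is $s^{-1/2}$. The next lemma is close to Lyubich's theorem \cite{lyu} that $I-V^\alpha$ satisfies the Ritt condition for $0<\alpha<1$.

\begin{lemma}\label{semi}
There is $C_0$ such that $\|e^{-tV^{1/2}}\|\leq C_0$ and $\|Ve^{-tV^{1/2}}\|\leq C_0t^{-2}$ for all $t>0$.
\end{lemma}

\begin{proof}
In the right half-plane $\re s^{-1/2}\geq|2s|^{-1/2}$. Hence the functions
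$$
e^{-1/\sqrt s}-1+(1+s)^{-1/2}\quad\text{and}\quad s^{-1}e^{-1/\sqrt s}
$$
and their first derivatives are $O((1+|s|)^{-1})$ there, and so lie in $H^2$. Each of the two is thus the transform of a function $g$ with $(1+x)g\in L^2(\R_+)$, and such a $g$ is integrable. Also $(1+s)^{-1/2}$ is the transform of $e^{-x}(\pi x)^{-1/2}$. So $e^{-1/\sqrt s}$ and $s^{-1}e^{-1/\sqrt s}$ are transforms of finite measures on $\R_+$. Replacing $s$ by $s/t^2$ dilates these measures and preserves their variation. The dilated measures, restricted to $[0,1)$, represent $e^{-tV^{1/2}}$ and $t^2Ve^{-tV^{1/2}}$.
\end{proof}

\begin{lemma}\label{dense}
The set of $u$ for which $\limsup_n\|e^{nC_u}\|\leq C_0$ and $\|Ve^{nC_u}\|\to0$ is dense in $L^1[0,1]$.
\end{lemma}

\begin{proof}
The functions $u(x)=q(x)-\epsilon(\pi x)^{-1/2}$, with $q$ a polynomial and $\epsilon>0$, are dense. For them $C_u=VB-\epsilon V^{1/2}$ with $B\in\A$, and
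$$
e^{nC_u}-e^{-n\epsilon V^{1/2}}=\sum_{j=1}^\infty\frac{n^jB^j}{j!}\,V^je^{-n\epsilon V^{1/2}}.
$$
Writing $V^je^{-n\epsilon V^{1/2}}=(Ve^{-(n\epsilon/j)V^{1/2}})^j$ and using Lemma~\ref{semi}, we see that the $j$th term has norm at most $(Cj/n)^j$. Since $\|V^j\|=1/j!$, its norm is also at most $(Cn/j^2)^j$. The first bound tends to $0$ as $n\to\infty$. The geometric mean of the two bounds is $C^jj^{-j/2}$, which is summable and independent of $n$. By dominated convergence the sum tends to $0$ in norm, and Lemma~\ref{semi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
For $k\in\N$, the set
$$
{\mathcal U}_k=\{u\in L^1[0,1]:\|e^{nC_u}\|<C_0+1\ \text{and}\ \|Ve^{nC_u}\|<1/k\ \text{for some}\ n>k\}
$$
is open, and it is dense by Lemma~\ref{dense}. By the Baire theorem there is $u$ such that $u$ and $-u$ belong to every ${\mathcal U}_k$. Let $T=e^{C_u}$. Then there are $n_k,m_k>k$ with
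$$
\|T^{n_k}\|<C_0+1,\qquad\|VT^{n_k}\|<1/k,\qquad\|VT^{-m_k}\|<1/k.
$$
The range of $V$ is dense in $C_0[0,1]$ and in $L^p[0,1]$ for $p<\infty$. So the first two inequalities give $T^{n_k}\to0$ strongly on these spaces. The third gives $\|T^{m_k}f\|_1\geq k\|Vf\|_1$, which tends to infinity whenever $f\neq0$.
\end{proof}

For real scalars, Theorem~\ref{lower} proves that Theorem~\ref{upper} is optimal, but the images it provides are only known to be somewhere dense. By Corollary~\ref{iff}, an $N$-weakly supercyclic tuple in the real algebra $\CC_p$ has at least $N$ members. We have not been able to decide whether this bound is attained.

\begin{question}
Let $\K=\R$. Is there, for every $N$, an $N$-weakly supercyclic $N$-tuple of truncated convolution operators on $L^2[0,1]$?
\end{question}

\end{document}
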